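\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Confined chaos of dilute disordered nonlinear waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Where does the chaos of a spreading wave packet reside? Simulations of
the disordered Klein-Gordon chain show a slowly decaying Lyapunov
exponent and a sharply peaked, wandering deviation vector. We prove
theorems on both indicators, at any disorder strength and for every
trajectory of small energy density $\epsilon$. Up to a rate
$\epsilon^n$, with $n$ arbitrary, a deviation vector grows only while it
is concentrated on a fixed set of resonant sites of density
$\epsilon^{1-o(1)}$. In the weak chaos regime a packet of $L$ sites
contains at most $L^{o(1)}$ of them, and they are replaced by more
distant ones as the packet dilutes. They do not dephase the other sites
on polynomial time scales. The count is optimal: at the same spatial
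density we construct exact localized solutions whose Lyapunov exponent
stays of order $\epsilon$ forever. The largest possible exponent
therefore has a sharp threshold at the width $L=\epsilon^{-1+o(1)}$.
\end{abstract}

\maketitle

\paragraph{Introduction.}
All normal modes of a harmonic chain with random on-site frequencies are
exponentially localized, and a wave packet in such a chain never spreads
\cite{A58,KS80}. A nonlinear force couples the modes. Simulations then
show subdiffusion. In the `weak chaos' regime the width of the packet
grows as $L\sim t^{1/6}$, while its energy density falls as
$\epsilon\sim1/L$ \cite{PS08,FKS09}.

Skokos, Gkolias and Flach \cite{SGF} followed the chaos inside such
packets in the quartic Klein-Gordon (KG) chain. They found that the
finite time maximum Lyapunov exponent (mLE) decays as $t^{-1/4}$, far
more slowly than for regular motion. They also saw that the deviation
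vector distribution (DVD) stays sharply peaked, and that its peak wanders
across the packet. They inferred that only a few resonances are active at
a time, and that these dephase the whole packet before it spreads. Later
simulations covered other regimes and two dimensions \cite{SMS18,MSS20}.
Krimer and Flach \cite{KF10} found numerically that the probability for a
mode to be resonant is linear in $\epsilon$. The picture of rare chaotic
spots was developed by Oganesyan, Pal and Huse \cite{OPH09} and by Basko
\cite{B11}.

Rigorous work has mostly concerned transport. Long-time localization is
known when both the hopping and the nonlinearity are small
\cite{WZ09,CSZ21}. De Roeck, Huveneers and Pro\'sniak \cite{DHP} treated
the KG chain at any disorder. They showed that, in a Gibbs state of low
temperature $\epsilon$, all but a fraction $\epsilon^{c_n}$ of the modes
keep their energies over times $\epsilon^{-n}$, for some $c_n>0$. De
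Roeck, Giacomin, Hannani and Huveneers \cite{DGHH} proved, for a chain
without harmonic coupling, that the maximum of a packet decays more slowly
than any power of time. This suggests that the fitted laws are transient.
To our knowledge no earlier theorem for the KG chain locates the deviation
vector. Moreover, a bound with $c_n<1$ cannot decide whether a packet of
$1/\epsilon$ sites has few resonances or many.

A theory of the chaos indicators should therefore be stated in terms of
$\epsilon$ and $L$, without assuming a spreading law. It should hold for
every trajectory, since a packet far from equilibrium need not be typical
for any known ensemble. It should also give the exact exponent of the
density of chaotic spots. We provide such a theory below.

\paragraph{Model, equations and methods of analysis.}
We study the chain of Ref.~\cite{SGF} on $\mathbb Z$,
\begin{equation}
\ddot u=-Au-u^3,\qquad (Au)_l=V_lu_l+\kappa(2u_l-u_{l+1}-u_{l-1}).
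\end{equation}
The $V_l$ are independent and uniform on $[\frac12,\frac32]$, and
$\kappa=1/W>0$ is arbitrary. Solutions have finite energy $\sum_lh_l$,
where $p=\dot u$ and
\[
h_l=\tfrac12p_l^2+\tfrac12V_lu_l^2+\tfrac14u_l^4
+\tfrac\kappa4\big[(u_{l+1}-u_l)^2+(u_l-u_{l-1})^2\big].
\]
A deviation vector $v=(\xi,\dot\xi)$ is a nonzero $\ell^2$ solution of
$\ddot\xi=-(A+3u^2)\xi$. With $|v_l|^2=\xi_l^2+\dot\xi_l^2$, the finite
time mLE and the DVD are
\[
\Lambda(t)=\frac1t\ln\frac{\|v(t)\|}{\|v(0)\|},\qquad
w_l=\frac{|v_l|^2}{\|v\|^2}.
\]

Fix an integer $n\ge2$ and $0<\delta<\frac12$. In the theorems $\epsilon$
runs over the powers of $\frac12$, and $1\le L\le\epsilon^{-n}$ is an
integer. A solution is \emph{$(\epsilon,L)$-dilute} on a time interval if,
throughout that interval,
\[
h_l\le\epsilon\ \text{ for all }l,\qquad
h_l\le\epsilon^{3n}\ \text{ for }|l|>L .
\]
The letters $c,C$ denote positive deterministic constants, independent of
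$\epsilon$ and $L$. A quantity is \emph{negligible} if it is
$O(\epsilon^N)$ for every $N$.

For an interval $B$ of $b$ sites, let $A_B$ be the restriction of $A$ to
$B$. Its eigenvalues $\lambda_j=\omega_j^2$ are simple, with normalized
eigenvectors $\phi_j$. Put $J=[\frac14,\frac74+4\kappa]$ and
$G(E)=(A-E)^{-1}$. We use the following published facts.

(K1) Localization at any disorder \cite{KS80,AW15}. For some $\gamma>0$,
and uniformly in $B$,
\[
\mathbb E\sum_j|\phi_j(y)\phi_j(y')|\le Ce^{-2\gamma|y-y'|},\qquad
\mathbb E\int_J|G(y,y';E+i0)|^{1/2}dE\le Ce^{-2\gamma|y-y'|}.
\]

(K2) Eigenvalue counting \cite{CGK}. Let the potentials be independent,
with densities at most 1. For an interval $I$, the average of
$\sum_{\lambda_j\in I}\phi_j(y)^2$ over $V_y$ alone is at most $|I|$. For
nested intervals $I_1\subset\dots\subset I_\ell$, the probability that
each $I_i$ contains at least $i$ eigenvalues is at most
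$b^\ell\prod_i|I_i|$.

Finally, set
\[
r=\lceil\ln^2(1/\epsilon)\rceil,\qquad B_x=[x-r^2,x+r^2].
\]
We call the box $B_x$ \emph{localized} if
$\sum_j|\phi_j(y)\phi_j(y')|\le e^{-\gamma|y-y'|}$ whenever
$|y-y'|\ge r$. By (K1) and Markov's inequality, this fails with negligible
probability.

\paragraph{Results.}
Our first theorem bounds the mLE by the time that the DVD spends on a
sparse set of sites.

\medskip\noindent\textbf{Theorem 1.} {\em Almost surely, for all small
enough $\epsilon$, there is a set $S_\epsilon\subset\mathbb Z$, determined
by the disorder, with
\begin{equation}\label{count}
|S_\epsilon\cap[-x,x]|\le x\,\epsilon^{1-\delta}
\qquad(1\le x\le2\epsilon^{-n})
\end{equation}
and with the following properties.

(a) Along every solution that is $(\epsilon,L)$-dilute on $[0,t]$, every
deviation vector obeys
\begin{equation}\label{main}
\Lambda(t)\le C\epsilon f(t)+C\big(t^{-1}+\epsilon^n\big)\ln(1/\epsilon).
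\end{equation}
Here $f(t)$ is the fraction of $[0,t]$ during which the DVD has weight at
least $1-\epsilon^n$ on $S_\epsilon\cap[-2L,2L]$. The time $t$ is
arbitrary, and $C$ depends only on $W$ and $n$.

(b) If $v$ is the difference of two solutions that are dilute on $[0,t]$,
and $t\le\epsilon^{-n}$, then
\begin{equation}\label{coh}
|v_l(t)|\le\epsilon^{-n-1}\|v(0)\|_\infty+\epsilon^n
\qquad(l\notin S_\epsilon).
\end{equation}}

The second theorem shows that the density in (\ref{count}) and the rate in
(\ref{main}) are optimal.

\medskip\noindent\textbf{Theorem 2.} {\em There is $c>0$, depending only
on $W$, such that almost surely, for all small enough $\epsilon$ and all
$\epsilon^{-1-\delta}\le L\le\epsilon^{-n}$, the interval $[-L,L]$
contains at least $L\epsilon^{1+\delta}$ disjoint boxes with the following
property. The infinite chain has a time-periodic solution, exponentially
localized around the box, which is $(\epsilon,L)$-dilute for all times. It
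has a deviation vector with $\lim_{t\to\infty}\Lambda(t)\ge c\epsilon$,
whose DVD always has weight $1-o(1)$ in the box.}

\medskip
By (\ref{main}), each of these boxes must meet $S_\epsilon$. Hence no set
of density much below $\epsilon^{1+\delta}$ can satisfy Theorem~1. We draw
four further consequences before giving the proofs.

First, there is a sharp threshold. Let $\Lambda^*(\epsilon,L)$ be the
supremum of $\limsup_{t\to\infty}\Lambda(t)$ over all solutions that stay
$(\epsilon,L)$-dilute and all their deviation vectors. By (\ref{count}),
$S_\epsilon$ has no site with $|l|<\epsilon^{-1+\delta}$. Therefore
\begin{equation}\label{thr}
\Lambda^*\le C\epsilon^n\ln(1/\epsilon)\ \text{ if }\ 2L<\epsilon^{-1+\delta},
\qquad
c\epsilon\le\Lambda^*\le C\epsilon\ \text{ if }\ L\ge\epsilon^{-1-\delta}.
\end{equation}
An evenly spread packet of fixed energy has $L\sim1/\epsilon$. The weak
chaos regime thus lies on the critical line.

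Second, chaos forces a peaked DVD. Let $L\le\epsilon^{-1-\delta}$, and
suppose that $\Lambda(t)\ge\epsilon^a$ for some $a<n$ and
$t\ge\epsilon^{-n}$. The fits of Ref.~\cite{SGF} correspond to $a=3/2$.
Then (\ref{main}) gives $f(t)\ge c\epsilon^{a-1}$. At all times counted by
$f$, the participation number of the DVD obeys
\[
\Big(\sum_lw_l^2\Big)^{-1}\le3\epsilon^{-2\delta}.
\]
Since $\delta$ is arbitrary, a growing deviation vector in the weak chaos
regime concentrates on $L^{o(1)}$ sites.

Third, the peak must move. At the same times it lies between the distances
$\epsilon^{-1+\delta}$ and $2\epsilon^{-1-\delta}$ from the origin. No site
in this range belongs to $S_{\epsilon'}$ once
$\epsilon'\le\epsilon^{1+5\delta}$. If chaos persists while the packet
dilutes, the DVD must therefore pass to new spots, at distances
$L^{1-o(1)}$.

Fourth, the spots do not dephase the packet. By (\ref{coh}), two dilute
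solutions that start $\epsilon^{2n+1}$ apart remain $2\epsilon^n$-close
outside $S_\epsilon$ up to the time $\epsilon^{-n}$. This holds however
strongly they diverge on $S_\epsilon$.

\medskip\emph{The probability of a resonance.}
Small denominators for the Anderson model were studied in
Refs.~\cite{FKSo,K11,DHP}. For (\ref{count}) we need an almost linear bound
at every order.

\medskip\noindent\textbf{Lemma 1.} {\em For each $m$ and $\delta>0$ there
is $C$ such that, for $b\ge C$ and $0<\eta<1$,
\[
\mathbb P\Big(\Big|\sum_jk_j\omega_j\Big|<\eta\
\text{for some }k\in\mathbb Z^b,\ 1\le\sum_j|k_j|\le m\Big)
\le Cb^C\eta^{1-\delta}.
\]}

\noindent\emph{Proof.} There are at most $(2b+1)^m$ vectors $k$, so we fix
one. Call $\lambda_1,\dots,\lambda_\ell$ the eigenvalues with nonzero
coefficients, and put
\[
F=\sum_ik_i\sqrt{\lambda_i},\qquad q(E)=\prod_{i\ge2}(E-\lambda_i),\qquad
\mu=|q(\lambda_1)|.
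\]
Eigenvalues never cross. They are therefore smooth in the potential, with
$\partial\lambda_i/\partial V_y=\phi_i(y)^2$, and $q(\lambda_1)$ has a
constant sign. We shall vary the potential in a short window so that only
$\lambda_1$ moves.

(i) \emph{A vector field.} Take a window in $B$ and label its sites
$0,\dots,R$, with $R=9\ell^2$. For now let $\lambda\in J^\ell$ be a free
parameter, whose entries may coincide. Let $\mathcal A$ be the algebra of
real polynomials in $E$ modulo $(E-\lambda_1)q(E)$. Let $\mathcal Q$ be the
space of quadratic forms in $(a_1,a_0)$ with coefficients in $\mathcal A$.
Its real dimension is $3\ell$. The solution of $A\phi=E\phi$ with
$(\phi(1),\phi(0))=(a_1,a_0)$ defines the forms
\[
P_y=\phi(y)^2=a_1^2\circ T(V_{y-1})\circ\dots\circ T(V_1),\qquad
T(V)=\begin{pmatrix}2+(V-E)/\kappa&-1\\1&0\end{pmatrix}.
\]
We claim that $P_1,\dots,P_R$ span $\mathcal Q$ for some real potential.

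Let $\mathcal Q_y$ be the real span of $P_1,\dots,P_y$ over all real
potentials. Then $\mathcal Q_{y+1}$ is spanned by $a_1^2$ and the spaces
$\mathcal Q_y\circ T(V)$. The chain is therefore constant from $y=3\ell$
on. Thus $\mathcal Q_{3\ell}$ is invariant under every $T(V)$, and hence
under the inverses. The products $T(V)T(V')^{-1}$ and $T(V')^{-1}T(V)$ are
the real upper and lower unipotent matrices, which generate
$SL_2(\mathbb R)$. So if $\beta a_1^2\in\mathcal Q_{3\ell}$ with
$\beta\in\mathcal A$, then $\beta a_1a_0$ and $\beta a_0^2$ belong to it as
well. Since
\[
(\beta a_1a_0)\circ T(-2\kappa)=-\kappa^{-1}E\beta a_1^2-\beta a_1a_0,
\]
so does $E\beta a_1^2$. Starting from $\beta=1$ we obtain
$\mathcal Q_{3\ell}=\mathcal Q$.

Now suppose that $V_1,\dots,V_{y-1}$ are chosen and that $P_1,\dots,P_y$ do
not span $\mathcal Q$. Substitution of $T(V_{y-1})\cdots T(V_1)$ is
invertible. Hence some continuation of the potential by fewer than $3\ell$
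sites enlarges the span. Fewer than $3\ell$ such steps prove the claim.

Let $\mathcal L$ be the map $X\mapsto\sum_{y=1}^RX_yP_y$. In the monomial
basis its entries are polynomials in $(V,\lambda)$. Define the polynomials
\[
D=\det\mathcal L\mathcal L^T\ge0,\qquad
X=\mathcal L^T\,{\rm adj}(\mathcal L\mathcal L^T)\,\big[q\,(a_1^2+a_0^2)\big].
\]
Then $\mathcal LX=Dq\,(a_1^2+a_0^2)$, and $D(\cdot,\lambda)\not\equiv0$ for
every $\lambda$. We now insert the actual eigenvalues for $\lambda$ and
regard $X$ as the vector field $\sum_yX_y\,\partial/\partial V_y$.
Evaluating at $E=\lambda_i$ gives
\begin{equation}\label{field}
X\lambda_i=0\quad(i\ge2),\qquad X\lambda_1=D\,q(\lambda_1)\,\Phi,\qquad
\Phi=\phi_1(0)^2+\phi_1(1)^2 .
\end{equation}
For potentials in $[\frac14,\frac74]$, both $X$ and its divergence are
bounded, because $|\partial\lambda_i/\partial V_y|\le1$.

(ii) \emph{Close eigenvalues.} Let $\tilde{\mathbb P}$ be the law in which
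$V_1,\dots,V_R$ are uniform on $[\frac14,\frac74]$. Under both $\mathbb P$
and $\tilde{\mathbb P}$,
\begin{equation}\label{clus}
{\rm Prob}(\mu\le\tau)\le Cb^\ell\tau\ln^{\ell-1}(2/\tau)\qquad(0<\tau\le1).
\end{equation}
This is trivial for $\ell=1$. For $\ell\ge2$, sort the distances
$|\lambda_i-\lambda_1|$, raise those below $\tau$ to $\tau$, and round them
up to powers of two, $d_2\le\dots\le d_\ell$. If $\mu\le\tau$ then
$\prod_id_i\le C\tau$, and there are $O(\ln^{\ell-1}(2/\tau))$ possible
lists. For a given list, cover $J$ by $C/d_2$ intervals $I_1$ of length
$d_2$. If $\lambda_1\in I_1$, the $d_i$-neighborhood of $I_1$ contains at
least $i$ eigenvalues. Summing (K2) over $I_1$ gives
$Cb^\ell\prod_id_i$, which proves (\ref{clus}).

(iii) \emph{Integration by parts.} Let $Y=\pm X/(\mu+\eta)$, with the
constant sign for which
\[
YF=\frac{|k_1|}{2\omega_1}\,\frac{\mu}{\mu+\eta}\,D\Phi\ge0 .
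\]
Take a smooth cutoff $\varrho\ge0$ that equals 1 on $[\frac12,\frac32]^R$
and is supported in $[\frac14,\frac74]^R$. By (\ref{field}),
$|X\mu|\le C\mu$, so $|{\rm div}(\varrho Y)|\le C/(\mu+\eta)$. With
$\Theta=\max(-\eta,\min(F,\eta))$ we have
\[
\int_{|F|<\eta}\varrho\,YF\,dV=-\int\Theta\,{\rm div}(\varrho Y)\,dV .
\]
Since $|\Theta|\le\eta$, this and (\ref{clus}) yield
\begin{equation}\label{ibp}
\mathbb E\big[D\Phi;\ |F|<\eta\le\mu\big]
\le C\eta\,\tilde{\mathbb E}(\mu+\eta)^{-1}\le Cb^\ell\eta\ln^\ell(2/\eta).
\end{equation}

(iv) \emph{Choice of the window.} By compactness, the maximum of
$D(\cdot,\lambda)$ over the cube of potentials is bounded below uniformly
in $\lambda\in J^\ell$. The Remez inequality for polynomials \cite{BG73}
then gives $\mathbb P(D(\cdot,\lambda)\le2\tau)\le C\tau^c$. Consider a
block of $M$ consecutive disjoint windows. Their potentials are
independent, and $J^\ell$ has a net of $C\tau^{-\ell}$ points with spacing
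proportional to $\tau$. So the probability that $D\le\tau$ in all $M$
windows, for some $\lambda$, is at most $C_M\tau^{cM-\ell}$. Take
$\tau=\eta^{\delta/2}$, and take $M$ so large that this is at most $C\eta$.

Some block contains a site where $\phi_1^2\ge1/b$. Transfer matrices and
their inverses are bounded, so $\Phi\ge c/b$ in every window of that block.
Thus, outside an event of probability $Cb\eta$, some window has
$D\Phi\ge c\tau/b$. Apply Markov's inequality to (\ref{ibp}), sum over the
at most $b$ windows, and use (\ref{clus}) for the event $\mu<\eta$. This
proves the lemma. $\square$

\medskip\emph{Regular motion away from resonances.}
From now on $b=2r^2+1$. Put $\eta=\epsilon^{1-\delta/3}$ and let $m$ be a
large even integer. Define $S_\epsilon$ as the set of $x$ for which $B_x$
is not localized or the event of Lemma~1 occurs in $B_x$. Lemma~1, used
with $\delta/3$, gives
$\mathbb P(x\in S_\epsilon)\le\epsilon^{1-2\delta/3}$ for small $\epsilon$.
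Hence
\[
\mathbb P\big(|S_\epsilon\cap[-x,x]|>\tfrac12x\epsilon^{1-\delta}\big)
\le6\epsilon^{\delta/3}.
\]
Summing over the $O(\ln(1/\epsilon))$ dyadic $x\le2\epsilon^{-n}$ and
applying the Borel-Cantelli lemma proves (\ref{count}).

The next step is a Birkhoff normal form, made local in the spirit of
Refs.~\cite{WZ09,DHP}. We apply it to the variational equation.

\medskip\noindent\textbf{Lemma 2.} {\em Given $N$, let $m$ be large enough
and $\epsilon$ small enough. Let $v$ be a deviation vector along a solution
with $\sup_lh_l\le\epsilon$ on $[0,t]$, or the difference of two such
solutions. Then for $x\notin S_\epsilon$,
\[
|v_x(t)|\le b^C(1+t)\|v(0)\|_\infty
+\epsilon^N(1+t)^2\sup_{t'\le t}\|v(t')\|_\infty .
\]}

\noindent\emph{Proof.} In $B_x$ use the scaled mode amplitudes
\[
\alpha_j=\frac{\omega_j\langle\phi_j,u\rangle+i\langle\phi_j,p\rangle}
{\sqrt{2\eta\omega_j}} .
\]
They obey $\dot\alpha_j=-i\partial K/\partial\bar\alpha_j$, plus a force
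proportional to the values of $\phi_j$ at the two ends of the box. Here
$K=\sum_j\omega_j|\alpha_j|^2+\eta K_4$, and $K_4$ is quartic with bounded
coefficients.

The solutions stay in the convex set $|u_l|,|p_l|\le2\sqrt\epsilon$, on
which $|\alpha_j|\le C\sqrt b\,\epsilon^{\delta/6}$. Call a function
\emph{small} if it and its gradient in $(u,p)$ are $O(\epsilon^{N+2})$ on
this set. Choose $m\delta/6\ge N+4$. A polynomial in $\alpha,\bar\alpha$ of
bounded degree, with coefficients at most $b^C$ and no terms of degree
$\le m$, is then small.

Let $x_j$ be a maximum of $|\phi_j|$. Since the box is localized,
$\phi_j(y)$ is negligible for $|y-x_j|\ge r$. Delete from $K_4$ every
monomial that contains two modes with centers more than $2r$ apart. The
deleted coefficients are negligible. So is the boundary force on any mode
centered at least $r$ from the ends.

For the truncated $K$, remove in turn the monomials of degrees
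$4,6,\dots,m$ that are not functions of the $|\alpha_j|^2$. We do this by
Lie transforms, taken as formal power series. All divisors are at least
$\eta$, because $x\notin S_\epsilon$. Two properties hold by induction, up
to any fixed degree.

First, the nonquadratic terms of the Hamiltonian have coefficients at most
$\eta b^C$, and the generators have coefficients at most $b^C$. Indeed, the
bracket of a generator with the quadratic part equals minus the removed
term. Every other new term is a bracket of a generator with a term that
already carries the factor $\eta$.

Second, every monomial involves only modes within mutual distance $Cr$.
This is because two monomials with no common mode have zero bracket.

Truncate the new coordinates and the inverse transformation at degree $m$.
We obtain polynomials $\beta_j=\alpha_j+O(\alpha^3)$ and $\Psi_j$, and real
polynomials $\Omega_j$ in the actions $I_k=|\beta_k|^2$. All have
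coefficients at most $b^C$ and involve only modes within $Cr$ of $x_j$. For
$|x_j-x|\le r^2/2$, the true motion satisfies
\[
\dot\beta_j=-i\Omega_j(I)\beta_j+\mathcal R_j,\qquad
\alpha_j=\Psi_j(\beta,\bar\beta)+\mathcal R_j',
\]
with $\mathcal R_j$ and $\mathcal R_j'$ small. In particular
$\dot I_j=2\,{\rm Re}(\bar\beta_j\mathcal R_j)$ has gradient
$O(\epsilon^{N+1})$.

Write ${\rm d}$ for the derivative along $v$, or for the difference between
the two solutions. Put $v_0=\|v(0)\|_\infty$ and
$v_1=\sup_{t'\le t}\|v(t')\|_\infty$. On $[0,t]$ we then have
\[
|{\rm d}I_j|\le b^C\eta^{-1/2}v_0+Ct\,\epsilon^{N+1}v_1 .
\]
In the equation
\[
({\rm d}\beta_j)^{\textstyle\cdot}
=-i\Omega_j\,{\rm d}\beta_j-i\beta_j\,{\rm d}\Omega_j+{\rm d}\mathcal R_j
\]
the first term is a pure rotation, and
$|{\rm d}\Omega_j|\le b^C\max_k|{\rm d}I_k|$, the maximum being over modes
within $Cr$ of $x_j$. Hence, for $|x_j-x|\le r^2/4$,
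\[
|{\rm d}\beta_j(t)|\le
b^C\big[\eta^{-1/2}(1+t)v_0+\epsilon^{N+1}(1+t)^2v_1\big].
\]
The same bound follows for ${\rm d}\alpha_j$ with $|x_j-x|\le r$. Finally,
$|v_x|\le C\sqrt\eta\sum_j|\phi_j(x)||{\rm d}\alpha_j|$, and the remaining
modes contribute a negligible multiple of $v_1$. $\square$

\medskip\noindent\emph{Proof of Theorem 1.} Take $N=5n+1$. Part (b) is
immediate from Lemma~2.

For (a), put $S=S_\epsilon\cap[-2L,2L]$. By (\ref{count}) there are sites
$x_\pm\notin S$ with $L<\pm x_\pm\le2L$. On the half-lines beyond them, $v$
obeys the harmonic equation, whose flow is uniformly bounded in $\ell^2$.
It is driven by $\xi_{x_\pm}$ and by the term $3u^2\xi$, where
$u^2\le4\epsilon^{3n}$. Use Duhamel's formula on the half-lines, and
Lemma~2 at $x_\pm$ and at the other sites of $[-2L,2L]\setminus S$. For
$0\le t_1-t_0\le\epsilon^{-n}$ this gives
\begin{equation}\label{off}
\|1_{S^c}v(t_1)\|\le\epsilon^{-2n-1}\|v(t_0)\|
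+C\epsilon^{2n}\sup_{[t_0,t_1]}\|v\| .
\end{equation}

The norm $\|v\|_A=(\langle\xi,A\xi\rangle+\|\dot\xi\|^2)^{1/2}$ is
equivalent to $\|v\|$. Its logarithm changes at a rate at most $C\epsilon$.
Let $\bar v(t)$ be its running maximum. Then $\ln\bar v$ grows at a rate at
most $C\epsilon$, and only at times when $\|v\|_A=\bar v$.

Divide $[0,t]$ into at most $1+t\epsilon^n$ intervals of length at most
$\epsilon^{-n}$, and let $t_0$ be the start of one of them. Suppose that
at a time $t_1$ in this interval
\[
\|v(t_1)\|_A=\bar v(t_1)\ge\epsilon^{-4n-1}\bar v(t_0).
\]
Then (\ref{off}) shows that the DVD has weight at most $C\epsilon^{4n}$
outside $S$, so $t_1$ is counted by $f$. The increase of $\ln\bar v$ over
the interval is therefore at most $(4n+1)\ln(1/\epsilon)$, plus
$C\epsilon$ times the counted time. Summing over the intervals gives
(\ref{main}). $\square$

\medskip\emph{Spots that stay unstable forever.}
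Localized periodic orbits in random lattices go back to Albanese,
Fr\"ohlich and Spencer \cite{AFS}; see also Ref.~\cite{KA00}. The
instability used below is a collision of Floquet multipliers of opposite
Krein signature \cite{Au97}. What we must prove is that such unstable
orbits exist in the infinite chain with density $\epsilon^{1+o(1)}$.

\medskip\noindent\emph{Proof of Theorem 2.}
(i) \emph{A resonant triple.} Let $A^c$ have the constant potential
$\frac34$. Its spectrum ends at $E_+=\frac34+4\kappa$. For $E>E_+$,
\[
(E-A^c)^{-1}(y,y')=a(E)(-z(E))^{|y-y'|},\qquad
a(E)=\big[(E-\tfrac34)(E-E_+)\big]^{-1/2},
\]
with $0<z<1$. Raising the potential by $\frac12$ at one site creates a
normalized bound state $\chi$, at the energy $E_*$ where $a(E_*)=2$.

Now raise the potential at the sites $-d,0,d$ by $\frac12$,
$(2-2\theta\tau)^{-1}$ and $\frac12$. Here $d$ is large and even,
$\tau=z(E_*)^d$, and $|\theta|\le1$. An energy $E>E_+$ is an eigenvalue
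exactly when the $3\times3$ matrix
$[a\,z^{d|k-k'|}]-{\rm diag}(2,2-2\theta\tau,2)$ is singular. For
$E=E_*+2\tau e/|a'(E_*)|$ this matrix equals
\[
2\tau\left[\begin{pmatrix}0&1&0\\1&\theta&1\\0&1&0\end{pmatrix}-e+o(1)\right]
\qquad(d\to\infty).
\]
So there are three simple eigenvalues
$\omega_-^2<\omega_0^2<\omega_+^2$ above $E_+$. Their mismatch
\[
F=\omega_++\omega_--2\omega_0
\]
is a positive multiple of $\theta+o(1)$, and it vanishes at some
$\theta=o(1)$. There the eigenfunctions are, up to $o(1)$, combinations of
three translates of $\chi$ with coefficients $(1,0,-1)/\sqrt2$ and
$(1,\pm\sqrt2,1)/2$. Consequently
\[
g=\sum_l\phi_0^2\phi_+\phi_-=\tfrac14\sum_l\chi^4+o(1)\ne0 .
\]
The function $\phi_0$ is odd and $\phi_\pm(0)\ne0$, so
$\partial F/\partial V_0>0$.

Fix such $d$ and $\theta$. We mark the objects of this reference chain by a
star. Its potential $V^*$ lies strictly inside $[\frac12,\frac32]$. Using
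the reference modes, define the constants $g$ as above and
\[
s_i=\frac3{4\omega_i}\sum_l\phi_0^2\phi_i^2\quad(i=0,\pm),\qquad
\Gamma=\frac{3|g|}{8\sqrt{\omega_+\omega_-}}>0 .
\]
From here on, $o(1)$ refers to $\epsilon\to0$.

(ii) \emph{Tuned boxes.} Center the reference chain at $x$. Put
$r_0=\lceil\ln^{1/3}(1/\epsilon)\rceil$ and $\Delta=b^{-2}$. Let $A^0$ be
the operator of $B=B_x$ with the potential at $x$ and $x\pm d$ reset to
$\frac34$. We call $B$ \emph{tuned} if it is localized and
\begin{enumerate}
\item[(T1)] $|V_y-V_y^*|\le e^{-r_0}$ for $0<|y-x|\le r_0$;
\item[(T2)] $A^0$ has no eigenvalue within $2\Delta$ of any $\lambda_i^*$;
\item[(T3)] $|V_x-V_x^*|\le\Delta/4$ and
$|F-\epsilon(s_0-s_+-s_-)|\le\epsilon/r$.
\end{enumerate}
In (T3), $F$ refers to the three modes of $A_B$ identified below.

Condition (T1) has probability $(2e^{-r_0})^{2r_0}=\epsilon^{o(1)}$. Given
(T1), a normalized eigenvector $\psi$ of $A^0$ with eigenvalue $\lambda$
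satisfies
\[
\lambda\le E_++e^{-r_0}+\sum_{|y-x|>r_0}\psi(y)^2 .
\]
If $\lambda$ is near some $\lambda_i^*$, the last sum is at least $c$.
Applying the first bound of (K2) at the outer sites shows that (T2) fails
with conditional probability at most $Cb\Delta\le\frac12$. Neither (T1) nor
(T2) involves $V_x$.

Assume (T1), (T2) and $|V_x-V_x^*|\le\Delta/4$. Put $\zeta=e^{-cr_0}$, so
that $\zeta=o(\Delta)$. The bound states of the reference chain, with its
central potential changed to $V_x$, are approximate eigenvectors of $A_B$
with error $O(\zeta)$. So $A_B$ has an eigenvalue within $O(\zeta)$ of each
of their energies.

Conversely, let $\psi$ be a normalized eigenvector of $A_B$ with
$|\lambda-\lambda_i^*|\le\Delta$, and put $Q=A_B-A^0$. Then
$\psi=(\lambda-A^0)^{-1}Q\psi$. The exponentially decaying vector
$\psi'=(\lambda-A^c)^{-1}Q\psi$ solves the same equation
$(\lambda-A^0)\psi'=Q\psi$ on $B$, up to $O(\zeta)$. By (T2),
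$\|\psi-\psi'\|\le C\zeta/\Delta$. Hence $(A^*-\lambda_i^*)\psi'=o(1)$,
and $\psi=\pm\phi_i^*+o(1)$. By orthogonality there is only one such
eigenvector.

The box thus has three modes $(\omega_i,\phi_i)$ that tend to the reference
modes. Each eigenvalue is at least $\Delta/2$ away from the rest of the
spectrum of $A_B$. Their mismatch $F$ is Lipschitz in $V_x$. It passes from
below $-c\Delta$ to above $c\Delta$ as $V_x$ crosses the allowed range. So
(T3) has conditional probability at least $c\epsilon/r$, and a box is tuned
with probability at least $\epsilon^{1+o(1)}$.

Disjoint boxes are independent, and $[-L,L]$ contains at least $L/b$ of
them. The Chernoff bound and the Borel-Cantelli lemma now give the number
of boxes stated in the theorem.

(iii) \emph{Resolvents.} Fix a tuned box with $|x|\le\epsilon^{-n}$. Put
$\rho(y)=e^{-|y-x|/r}$ and $\|T\|_{j\to j'}=\|\rho^{-j'}T\rho^j\|$. Since
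the box is localized, $\|\rho^{-1}\phi_0\|\le C$. For the same reason,
Schur's test gives $\|\varphi(A_B)\|_{j\to j}\le Cr\sup|\varphi|$ for any
function $\varphi$ on the spectrum and $0\le j\le3$.

Let $c\epsilon\le|E-\omega_i^2|\le C\epsilon$. Extend $G_B=(A_B-E)^{-1}$ by
zero, and put $\mathcal K=1-(A-E)G_B$. The range of $\mathcal K$ is
supported outside $B$, where $\rho\le e^{-r}$. Hence
$\|\mathcal K\|_{j\to j-1}$ is negligible. If $G$ is a right inverse of
$A-E$, so is $\mathcal G=G_B+G\mathcal K$. Therefore, for $j'\le j$,
\begin{equation}\label{res}
\Big\|\mathcal G-\frac{\phi_i\phi_i^T}{\omega_i^2-E}\Big\|_{j\to j'}
\le\frac{Cr}\Delta
\qquad\text{whenever}\qquad\|G\|_{j-1\to j'}\le\epsilon^{-C}.
\end{equation}
If $|{\rm Im}\,E|\ge c\epsilon$, this applies with $(j,j')=(1,0)$, and
$\mathcal G$ is the resolvent itself.

It also applies with $(j,j')=(3,1)$, for some $E$ in any real interval of
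length $\epsilon/r$ in the allowed range. Indeed, by (K1) the function
\[
\Xi(E)=\sum_{y,y'}(1+y^2)^{-1}e^{\gamma|y-y'|}|G(y,y';E+i0)|^{1/2}
\]
is almost surely integrable on $J$. For small $\epsilon$, every such
interval thus contains an $E$ with $\Xi(E)\le\epsilon^{-2}$. There
\[
|G(y,y';E+i0)|\le\epsilon^{-4}(1+y^2)^2e^{-2\gamma|y-y'|},
\]
so the real part of this kernel is a right inverse with
$\|G\|_{2\to1}\le\epsilon^{-C}$.

(iv) \emph{The periodic solution.} Choose such a real energy
\[
\Omega^2=\omega_0^2+\tfrac34\epsilon\|\phi_0\|_4^4+O(\epsilon/r).
\]
Write $u=\sqrt\epsilon\,U$, with $U=\sum_{k=1,3,\dots}U_k\cos k\Omega t$,
and use the norm $\sum_k\|\rho^{-1}U_k\|$. It suffices to find a fixed
point of
\[
\mathcal T(U)_k=-\epsilon\,\mathcal G(k^2\Omega^2)(U^3)_k .
\]
Cubing is a bounded cubic map into the space with weight $\rho^{-3}$. For
$k\ge3$ we have $k^2\Omega^2>9E_+$, which lies above the spectrum of $A$.
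There $\mathcal G$ is the resolvent. It is uniformly bounded in the
weighted norm, since $\rho^{-1}A\rho=A+O(1/r)$. For $k=1$ we use
(\ref{res}). It follows that $\mathcal T=\mathcal T_0+o(1)$ in $C^2$ on
bounded sets, where
\[
\mathcal T_0(U)=\tfrac43\|\phi_0\|_4^{-4}\,
\langle\phi_0,(U^3)_1\rangle\,\phi_0\cos\Omega t .
\]
The map $\mathcal T_0$ fixes $\phi_0\cos\Omega t$. Its derivative $P$ at
that point satisfies $P^2=3P$, so $(1-P)^{-1}=1-P/2$ is uniformly bounded.
The inverse function theorem gives an exact solution
$U=\phi_0\cos\Omega t+o(1)$.

By periodicity and the equation of motion, $\dot U$ is also bounded with
the weight $\rho^{-1}$. Thus $h_l\le C_0\epsilon\rho(l)^2$ at all times,
where $C_0$ depends only on $W$. Running the whole construction with
$\epsilon/C_0$ in place of $\epsilon$ makes the solution
$(\epsilon,L)$-dilute. This affects only the constant $c$.

(v) \emph{The instability.} We seek a deviation vector
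\[
\xi=\sum_{k\in\mathbb Z}\xi_ke^{i(\nu+2k\Omega)t},\qquad
\nu=\omega_++\epsilon\sigma,
\]
with $\sigma$ in the disc $|\sigma-s_++i\Gamma|\le\Gamma/2$. The
variational equation becomes $\xi=\mathcal M(\sigma)\xi$, where
\[
(\mathcal M\xi)_k=-3\epsilon\,G\big((\nu+2k\Omega)^2\big)(U^2\xi)_k .
\]
We use the norm $\sum_k\|\xi_k\|$. By (T3) and the choice of $\Omega$,
\[
\nu-2\Omega=-\omega_-+\epsilon\big(\sigma-s_+-s_-+o(1)\big).
\]
So (\ref{res}) applies to $k=0$ with the mode $\phi_+$, and to $k=-1$ with
the mode $\phi_-$. For all other $k$ the energy lies above the spectrum,
and the resolvent is $O(k^{-2})$.

Also $U^2=\frac12\phi_0^2(1+\cos2\Omega t)+o(1)$, with the weight
$\rho^{-1}$. Hence $\mathcal M=\mathcal M_0+o(1)$ uniformly on the disc.
The limit $\mathcal M_0$ has rank two, and its range consists of the
vectors with $\xi_0=c_+\phi_+^*$ and $\xi_{-1}=c_-\phi_-^*$. The equation
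$\xi=\mathcal M_0\xi$ reads
\[
(\sigma-s_+)c_+=\frac{3g}{8\omega_+^*}\,c_-,\qquad
(\sigma-s_+)c_-=-\frac{3g}{8\omega_-^*}\,c_+ ,
\]
and
\[
\det(1-\mathcal M_0)=
\frac{(\sigma-s_+)^2+\Gamma^2}{\sigma(\sigma-s_+-s_-)} .
\]
This has a simple zero at the center of the disc, and no other zero in the
disc. The full equation is equivalent to the rank two problem
$\xi=(1-\mathcal M+\mathcal M_0)^{-1}\mathcal M_0\xi$. Its determinant is
analytic in $\sigma$ and converges uniformly to the one above. By
Rouch\'e's theorem it vanishes at some $\sigma=s_+-i\Gamma+o(1)$.

Normalize the solution by $\sum_k\|\xi_k\|=1$. Up to $o(1)$, both $\xi$ and
$\dot\xi$, divided by $e^{i\nu t}$, consist of the two harmonics above; for
$\dot\xi$ we use the $O(k^{-2})$ bound. Since $\phi_\pm^*$ are orthonormal,
the real part of $\xi$ is a deviation vector whose norm is comparable to
$e^{-t\,{\rm Im}\,\nu}$ at all times. Its DVD has weight $1-o(1)$ in $B$,
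and
\[
\lim_{t\to\infty}\Lambda(t)=-{\rm Im}\,\nu=\epsilon\,(\Gamma+o(1)).
\qquad\square
\]

\paragraph{Summary and discussion.}
We obtained sharp bounds on the chaos indicators of dilute wave packets in
the disordered KG chain, at any disorder strength. The mLE is controlled by
the time that the DVD spends on a set of resonant sites. The disorder fixes
this set, and its density is $\epsilon^{1+o(1)}$. The largest possible
exponent changes from below $\epsilon^n\ln(1/\epsilon)$, up to a constant,
to the order of $\epsilon$ as the width passes $1/\epsilon$.

The observations of Ref.~\cite{SGF} that few spots are active and that they
wander thereby become consequences of diluteness and of the growth of the
deviation vector. The inference that fast chaos dephases the whole packet
does not hold at small density. The Lyapunov time can be as short as
$1/\epsilon$, yet by (\ref{coh}) the motion at all but a vanishing fraction
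of the sites stays predictable for a time $\epsilon^{-n}$.

We have not derived the exponent $-1/4$, and we have not shown that a given
packet dilutes; diluteness is a hypothesis of Theorem~1. The solutions of
Theorem~2 are unstable periodic orbits, so they do not establish chaos on a
set of positive measure. By (\ref{main}), any law $\Lambda\sim\epsilon^a$
requires the DVD to sit on the resonant sites for a fraction of time at
least of order $\epsilon^{a-1}$. Determining this fraction along a typical
spreading trajectory remains open.

\begin{thebibliography}{99}
\bibitem{A58} P.~W. Anderson, Phys. Rev. {\bf109}, 1492 (1958).
\bibitem{KS80} H. Kunz and B. Souillard, Commun. Math. Phys. {\bf78}, 201
(1980).
\bibitem{PS08} A.~S. Pikovsky and D.~L. Shepelyansky, Phys. Rev. Lett.
{\bf100}, 094101 (2008).
\bibitem{FKS09} S. Flach, D.~O. Krimer and Ch. Skokos, Phys. Rev. Lett.
{\bf102}, 024101 (2009).
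\bibitem{SGF} Ch. Skokos, I. Gkolias and S. Flach, Phys. Rev. Lett.
{\bf111}, 064101 (2013); arXiv:1307.0116.
\bibitem{SMS18} B. Senyange, B. Many Manda and Ch. Skokos, Phys. Rev. E
{\bf98}, 052229 (2018).
\bibitem{MSS20} B. Many Manda, B. Senyange and Ch. Skokos, Phys. Rev. E
{\bf101}, 032206 (2020).
\bibitem{KF10} D.~O. Krimer and S. Flach, Phys. Rev. E {\bf82}, 046221
(2010).
\bibitem{OPH09} V. Oganesyan, A. Pal and D.~A. Huse, Phys. Rev. B {\bf80},
115104 (2009).
\bibitem{B11} D.~M. Basko, Ann. Phys. {\bf326}, 1577 (2011); Phys. Rev. E
{\bf86}, 036202 (2012).
\bibitem{WZ09} W.-M. Wang and Z. Zhang, J. Stat. Phys. {\bf134}, 953
(2009).
\bibitem{CSZ21} H. Cong, Y. Shi and Z. Zhang, J. Stat. Phys. {\bf182}, 10
(2021).
\bibitem{DHP} W. De Roeck, F. Huveneers and O.~A. Pro\'sniak,
arXiv:2308.11243.
\bibitem{DGHH} W. De Roeck, L. Giacomin, A. Hannani and F. Huveneers,
arXiv:2502.02344.
\bibitem{AW15} M. Aizenman and S. Warzel, {\em Random Operators} (AMS,
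Providence, 2015).
\bibitem{CGK} J.-M. Combes, F. Germinet and A. Klein, J. Stat. Phys.
{\bf135}, 201 (2009); arXiv:0804.3202, Section 2.
\bibitem{FKSo} S. Fishman, Y. Krivolapov and A. Soffer, arXiv:0809.0121.
\bibitem{K11} F. Klopp, Commun. Math. Phys. {\bf303}, 233 (2011).
\bibitem{BG73} Yu.~A. Brudnyi and M.~I. Ganzburg, Math. USSR Izv. {\bf7},
345 (1973).
\bibitem{AFS} C. Albanese and J. Fr\"ohlich, Commun. Math. Phys. {\bf116},
475 (1988); C. Albanese, J. Fr\"ohlich and T. Spencer, {\em ibid.}
{\bf119}, 677 (1988).
\bibitem{KA00} G. Kopidakis and S. Aubry, Phys. Rev. Lett. {\bf84}, 3236
(2000).
\bibitem{Au97} S. Aubry, Physica D {\bf103}, 201 (1997).
\end{thebibliography}

\end{document}
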